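\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FIM}{\mathrm{FIM}}
\newcommand{\DEXP}{\ensuremath{\mathsf{DEXPTIME}}}
\newcommand{\ov}{\overline}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title{One equation in one variable over free inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
Mathematics Subject Classification: 20M18, 20F70, 03D40

\medskip
Keywords: free inverse monoid, idempotent variable, one-variable equation, language equation, undecidability.
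\end{center}

\begin{abstract}
Diekert, Martin, S\'enizergues and Silva proved that solving two equations in idempotent variables over a free inverse monoid of rank at least two is \DEXP-complete. They conjectured that one equation suffices. We show that one equation in one idempotent variable suffices. This holds over every alphabet with involution that has at least three letters; over the remaining alphabets, arbitrary systems in idempotent variables can be solved in polynomial time.

If the variable need not be idempotent, then solvability of one equation in one variable is undecidable. On the other hand, systems that contain an unbalanced one-variable equation can be solved in \DEXP, with no assumption on the underlying group equation. This last result requires an involution without fixed points, and we show that it fails otherwise.
\end{abstract}

\section{Introduction}

Solvability of equations is decidable in free monoids and in free groups, by the work of Makanin \cite{Mak77,Mak82}. Free inverse monoids behave differently. Their elements have a simple description by finite trees, due to Scheiblich \cite{Sch} and Munn \cite{Munn}, yet Rozenblat \cite{Roz} showed that systems of equations over them are undecidable. Later work has therefore concentrated on restricted classes of equations.

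Deis, Meakin and S\'enizergues \cite{DMS} proved that one can decide whether a given solution in the free group lifts to the free inverse monoid, and applied this to certain one-variable equations. Diekert, Martin, S\'enizergues and Silva \cite{DMSS} recast lifting in terms of idempotent variables. Their main theorem places systems in idempotent variables in \DEXP, and gives hardness for two equations in an unbounded number of variables when the rank is at least two. They also obtained a \DEXP{} algorithm for one-variable systems containing an unbalanced equation. For this they needed a hypothesis that was absent from \cite[Thm.~13]{DMS}, namely that this equation is not a tautology in the free group. To our knowledge these are still the best results on these problems.

We prove three results. Throughout, $A$ is an alphabet with involution, so the free inverse monoid of rank $r$ corresponds to $|A|=2r$ with no fixed points.

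First, Theorem~\ref{thm:main} gives \DEXP-hardness for \emph{one} equation in \emph{one} idempotent variable whenever $|A|\ge3$, and a polynomial time algorithm for arbitrary systems in idempotent variables when $|A|\le 2$. Thus the number of equations, the number of variables and the size of the alphabet are all minimal. In particular, the conjecture in the concluding section of \cite{DMSS} is true.

Second, it is asked in \cite{DMSS} whether all one-variable equations might be algorithmically solvable, and what happens when the group equation is a tautology. Theorem~\ref{thm:undec} shows that for $|A|\ge3$ a single equation in a single variable is undecidable, even in the tautological case.

Third, Theorem~\ref{thm:unb} removes the additional hypothesis from the result on unbalanced equations and keeps the \DEXP{} bound. This answers another question of \cite{DMSS} and recovers the decidability claimed in \cite{DMS}. As in \cite{DMSS}, the involution is assumed to have no fixed points. It was left open there whether this restriction can be dropped. By Theorem~\ref{thm:fixed} it cannot.

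Our lower bounds start from the language equations of Baader and Narendran \cite{BN}. From \cite{DMSS} we take the use of an end marker, an inclusion that forces words to be positive, and the counting functions of Section~\ref{sec:unb}. Merging equations by distinct prefixes also appears there, for free monoids. Our contribution at that step is to make it work in the presence of cancellation. Other borrowed ideas are credited where they are used. Numbered references to \cite{DMSS} follow its arXiv version.

\section{Preliminaries and notation}

\paragraph{Groups and trees.}
Let $A$ be a finite alphabet with an involution $a\mapsto\ov a$, possibly with fixed points. The group $F(A)$ is defined by the relations $a\ov a=1$, and we identify its elements with the reduced words. Its Cayley graph is a tree of degree $|A|$. We write $[u,v]$ for the geodesic between two vertices and $\dist(u,v)=|u^{-1}v|$. Every word spells a path in this tree.

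A nonempty word $q$ is \emph{cyclically reduced} if $qq$ is reduced, and \emph{primitive} if it is not a proper power. We use the following standard facts. The centralizer of a primitive cyclically reduced word $q$ is $\langle q\rangle$. Every nontrivial element of finite order is conjugate to a letter $a=\ov a$, so the commutator subgroup of $F(A)$ is torsion-free. If $A$ has no fixed points, then $F(A)$ is a free group, and any two noncommuting elements are a basis of the subgroup they generate.

\begin{lemma}\label{lem:marks}
Let $\omega_0e_1\omega_1\cdots e_m\omega_m$ be a path in a tree, where $m\geq1$ and the $e_i$ are edges. Suppose that, disregarding orientation, each $e_i$ occurs in neither $\omega_{i-1}$ nor $\omega_i$, and that consecutive $e_i$ are different. Then $e_1,\dots,e_m$ lie in this order on the geodesic between the ends of the path. In particular, the path is not closed.
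\end{lemma}

\begin{proof}
Replace each $\omega_i$ by the geodesic with the same ends, which uses only edges of $\omega_i$. The resulting path does not backtrack.
\end{proof}

\paragraph{Free inverse monoids.}
The monoid $\FIM(A)$ consists of the pairs $(P,g)$, where $P\subseteq F(A)$ is finite and prefix-closed and $g\in P$. So $P$ is a finite subtree containing $1$ and $g$. The operations are
\[
(P,g)(P',g')=(P\cup gP',gg'),\qquad \ov{(P,g)}=(g^{-1}P,g^{-1}),
\]
and a letter $a$ stands for $(\{1,a\},a)$. We call $g$ the \emph{group component}. The idempotents are the pairs $(P,1)$.

\paragraph{Equations.}
An equation $U=V$ is a pair of words over constants from $A$ and variables. We use one general variable $X$, together with $\ov X$, and a set $\Omega$ of \emph{idempotent variables}, which range over the idempotents. A \emph{one-variable equation} has both sides in $(A\cup\{X,\ov X\})^*$. The \emph{underlying group equation} is obtained by erasing idempotent variables and reading both sides in $F(A\cup\{X,\ov X\})$. It is a \emph{tautology} if the two sides are equal in this group.

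Fix an assignment with $X=(P,g)$, and denote the value of a word $W$ by $(T(W),W(g))$. An \emph{anchor} of $W$ is a prefix that is followed by $X$ or ends in $\ov X$. Writing $\le$ for the prefix relation, the multiplication rule gives
\begin{equation}\label{eq:tree}
T(W)=\{W'(g): W'\le W\}\ \cup\bigcup_{W'\text{ anchor}}W'(g)P\ \cup\bigcup_{Z\in\Omega,\ W'Z\le W}W'(g)T(Z).
\end{equation}

\paragraph{Sums and inclusions.}
We write $W_1+\dots+W_m$ for the word $W_1\ov{W_1}\cdots W_m\ov{W_m}$. Its value is the idempotent with tree $T(W_1)\cup\dots\cup T(W_m)$. The \emph{inclusion} $U\sqsubseteq V$ means $T(U)\subseteq T(V)$. If $U$ and $V$ are sums, it is equivalent to the equation $UV=V$.

\medskip
We rely on the following upper bound.

\begin{theorem}[{\cite[Thm.~5.1]{DMSS}}]\label{thm:upper}
Solvability of systems of equations in idempotent variables over $\FIM(A)$ is in \DEXP.
\end{theorem}

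The elements with group component $g$ are exactly the products $Zg$ with $Z$ idempotent. Hence the theorem also covers the \emph{lifting problem}, where the group components of the variables are prescribed as part of the input.

\section{Language equations with a parameter}

Let $\Sigma$ be an alphabet without involution, let $a\in\Sigma$, and let $t\notin\Sigma$. A \emph{parametric system} $\cS$ has variables $X_q$, indexed by a finite set $Q$. It consists of one condition $1\in X_{q_0}$ and finitely many conditions
\begin{equation}\label{eq:incl}
uX_q\subseteq L+\sum_j v_jX_{r_j}.
\end{equation}
Here $+$ denotes union, $u$ and the $v_j$ are words over $\Sigma\cup\{t\}$, and $L$ is a finite set of such words. For $n\in\N$, the system $\cS(n)$ is obtained by replacing $t$ with $a^n$. A solution assigns \emph{finite} subsets of $\Sigma^*$ to the variables.

\begin{proposition}\label{prop:lang}
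\begin{enumerate}
\item Solvability of systems in which $t$ does not occur is \DEXP-hard.
\item It is undecidable, given $\cS$, whether $\cS(n)$ is solvable for some $n\in\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Baader and Narendran \cite[Thm.~7.6]{BN} showed that solvability in finite languages of an equation $K+\sum_iu_iX_i=L+\sum_jv_jY_j$, with $K$ and $L$ finite, is \DEXP-hard over two letters. Add a variable $X_0$ with $1\in X_0$ and $X_0\subseteq\{1\}$, and replace each $u\in K\cup L$ by $uX_0$. The equation now says that every summand of either side is contained in the other side.

2. Take a deterministic Turing machine that starts on an empty one-way infinite tape and never moves off its left end. We use the usual encoding of a computation by a local rule. Let $\Delta$ consist of the tape symbols, the pairs (state, tape symbol), and a separator $\#$. Let $\square$ be the blank, let $s$ be the pair (initial state, $\square$), and let $\Delta_{\rm halt}$ be the set of pairs with a halting state. Let $f:\Delta^3\to\Delta$ compute the next content of a cell from the contents of its left neighbour, itself and its right neighbour. A separator always stays a separator, so a head that moves onto it disappears. For $n\in\N$ define
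\[
d_0\cdots d_{n+2}=\#\,s\,\square^n\,\#,\qquad d_{i+n+3}=f(d_i,d_{i+1},d_{i+2})\quad(i\ge0).
\]
This sequence lists the successive configurations on $n+1$ cells, for as long as the head stays within them. So the machine halts if and only if $d_i\in\Delta_{\rm halt}$ for some $n$ and $i$.

Let $\Sigma=\{a\}$. We use variables $Y$, $Z$, $X_d$ for $d\in\Delta$, and $X_e$ for $e=(e_0,e_1,e_2)\in\Delta^3$. The conditions are $1\in Z$ and
\begin{align*}
aY&\subseteq t+Y, & X_d&\subseteq I_d+\sum_{f(e)=d}ta^3X_e,\\
aZ&\subseteq Z+\sum_{d\in\Delta_{\rm halt}}aX_d, & a^jX_e&\subseteq X_{e_j}\qquad(j=0,1,2),
\end{align*}
where $I_\#=1+ta^2$, $I_s=a$, $I_\square=a^2Y$, and all other $I_d$ are empty.

Consider a solution of $\cS(n)$. If $Y$ is nonempty, its longest word is $a^{n-1}$. Induction on $i$ now shows that $a^i\in X_d$ implies $d_i=d$. The longest word of $Z$ belongs to some $X_d$ with $d\in\Delta_{\rm halt}$, so the machine halts.

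Conversely, suppose $d_m\in\Delta_{\rm halt}$ for some $n$. Then $\cS(n)$ is solved by
\begin{align*}
Y&=\{a^i:i<n\}, & X_d&=\{a^i:i\le m,\ d_i=d\},\\
Z&=\{a^i:i\le m\}, & X_e&=\{a^i:i+2\le m,\ (d_i,d_{i+1},d_{i+2})=e\}.\qedhere
\end{align*}
\end{proof}

\section{From language equations to a single equation}\label{sec:red}

We translate a parametric system $\cS$ in three steps, each computable in polynomial time. The first two use a large alphabet of constants, and the third passes to $A$.

\subsection{One variable}

Let $\Lambda$ be the disjoint union of $\Sigma$, $Q$ and two letters $c$ and $\$$. Let $B_0=\Lambda\cup\ov\Lambda$, without fixed points. Words in $\Lambda^*$ are called \emph{positive}. We encode $w\in X_q$ by $qw\$\in P$, and the parameter by $g=ca^n$. Accordingly, in words over $B_0\cup\{X,\ov X\}$ the symbol $t$ abbreviates $\ov cX$, and $\ov t$ abbreviates $\ov Xc$. Consider the inclusions
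\begin{align}
X&\sqsubseteq\sum_{y\in\Lambda}yX,\label{eq:pos}\\
X&\sqsubseteq ca\ov cX+\sum_{y\in\Lambda\setminus\{c\}}yX,\label{eq:c}\\
q_0\$&\sqsubseteq X,\label{eq:start}
\end{align}
and, for each condition \eqref{eq:incl} of $\cS$,
\begin{equation}\label{eq:sim}
X\sqsubseteq\sum_{\ell\in L}q\ov u\ell\$+\sum_jq\ov uv_j\ov{r_j}X+\sum_{y\in\Lambda\setminus\{q\}}yX.
\end{equation}
If $t$ does not occur in $\cS$, then the truth of these inclusions depends only on $P$.

\begin{lemma}\label{lem:onevar}
\begin{enumerate}
\item If $\cS(n)$ is solvable, then some $(P,ca^n)\in\FIM(B_0)$ satisfies \eqref{eq:pos}--\eqref{eq:sim}.
\item Let $(P,g)\in\FIM(B_0)$ satisfy \eqref{eq:pos}--\eqref{eq:sim}. If $g=ca^n$ with $n\in\Z$, then $n\ge0$ and $\cS(n)$ is solvable. If $t$ does not occur in $\cS$, then $\cS$ is solvable, whatever $g$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Given a solution, let $P$ be the set of all factors of $ca^n$ and of the words $qw\$$ with $q\in Q$ and $w\in X_q$. Then \eqref{eq:start} holds. A word of $P$ with first letter $y$ lies in $yP$. This gives \eqref{eq:pos}, and it leaves only the words beginning with $c$ in \eqref{eq:c} and those beginning with $q$ in \eqref{eq:sim}.

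The former are $c$, which lies on the path $ca\ov c$, and the words $ca^i=ca\ov c\cdot ca^{i-1}$ with $1\le i\le n$. The latter are prefixes of words $qw\$$ with $w\in X_q$. Since trees are prefix-closed, it suffices to treat $qw\$$ itself. By \eqref{eq:incl}, either $uw=\ell\in L$, or $uw=v_jw'$ with $w'\in X_{r_j}$. So $qw\$$ equals $q\ov u\ell\$$ or $q\ov uv_j\ov{r_j}\cdot r_jw'\$$, as required.

2. Let $\lambda:F(B_0)\to\Z$ map every letter of $\Lambda$ to $1$. By \eqref{eq:pos}, every $w\in P\setminus\{1\}$ equals $yw'$ with $y\in\Lambda$ and $w'\in P$, and then $\lambda(w')<\lambda(w)$. Since $P$ is finite, repeating this step leads to $1$. Hence all words of $P$ are positive. In particular, $g=ca^n$ implies $n\ge0$. Also, a positive word lies in $yP$ only if it begins with $y$.

Next, $P$ contains no word $cw\$$. Indeed, \eqref{eq:c} would give $c\ov aw\$\in P$. Then $w$ begins with $a$, and we have a shorter word of the same form.

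Put $X_q=\{w\in\Sigma^*:qw\$\in P\}$. By \eqref{eq:start} we have $1\in X_{q_0}$. To check \eqref{eq:incl}, let $w\in X_q$. The word $qw\$$ lies in the tree of the right side of \eqref{eq:sim}, and in no $yP$ with $y\neq q$. As it contains $\$$, formula \eqref{eq:tree} leaves three possibilities, in which we read $t$ as $a^n$.
\begin{itemize}
\item $qw\$=q\ov u\ell\$$ for some $\ell\in L$. Then $uw=\ell$.
\item $qw\$\in q\ov uv_j\ov{r_j}P$ for some $j$. Then $r_jw'\$\in P$, where $w'$ is the reduced form of $\ov{v_j}uw$. So $w'$ is positive, $w'\in X_{r_j}$, and $uw=v_jw'$.
\item $qw\$$ lies in the translate of $P$ contributed by an occurrence of $t$ or $\ov t$. Such a translate has the form $qs\ov cP$ with $s\in F(\Sigma\cup\ov\Sigma)$. Then $c\ov sw\$\in P$, which we have excluded.
\end{itemize}
Thus \eqref{eq:incl} holds. If $t$ does not occur, the value of $g$ was not used.
\end{proof}

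\subsection{One inclusion}

List the above inclusions as $U_k\sqsubseteq V_k$ for $1\le k\le m$, with \eqref{eq:pos} listed \emph{twice}, as $k=1$ and $k=2$. For use in Section~\ref{sec:undec}, add the trivial inclusion with
\[
U_0=V_0=\ov cX\,a\,\ov Xc\,\ov a.
\]
Let $B$ be obtained from $B_0$ by adding distinct \emph{new letters} $p_k,\ov{p_k}$ for $0\le k\le m$, and set
\[
U_\cS=\sum_{k=0}^mp_kU_k,\qquad V_\cS=\sum_{k=0}^mp_kV_k.
\]

\begin{lemma}\label{lem:merge}
Let $(P,g)\in\FIM(B)$ with $g\in F(B_0)$. Then $U_\cS\sqsubseteq V_\cS$ holds if and only if $P\subseteq F(B_0)$ and $U_k\sqsubseteq V_k$ holds for all $k$.
\end{lemma}

\begin{proof}
We have $T(V_\cS)=\{1\}\cup\bigcup_kp_kT(V_k)$, and likewise for $U_\cS$. If $P\subseteq F(B_0)$, then the $k$-th terms lie in the coset $p_kF(B_0)$. These cosets are disjoint and do not contain $1$, so the equivalence is clear. It remains to show that $U_\cS\sqsubseteq V_\cS$ forces $P\subseteq F(B_0)$.

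Let $\nu$ be the largest number of occurrences of new letters in a word of $P$, and suppose $\nu\ge1$. By \eqref{eq:tree} we have $T(V_l)\subseteq F(B_0)P$ for all $l$. So no word of $T(V_l)$ has more than $\nu$ new letters.

Extend $\lambda$ to $F(B)$ by $\lambda(p_k)=0$. Among the words of $P$ with $\nu$ new letters, choose $w$ with $\lambda(w)$ minimal. Choose $k\in\{1,2\}$ such that $p_kw$ is reduced. Since $U_k=X$, we have $p_kw\in T(U_\cS)$, and hence $p_kw\in p_lT(V_l)$ for some $l$. If $l\ne k$, then $T(V_l)$ contains the reduced word $\ov{p_l}p_kw$, which has $\nu+2$ new letters. This is impossible, so $l=k$. Therefore $w=yw'$ with $y\in\Lambda$ and $w'\in P$. The word $w'$ has $\nu$ new letters and $\lambda(w')<\lambda(w)$, contrary to the choice of $w$.
\end{proof}

\subsection{Three letters}

It is not enough to embed $\FIM(B)$ into $\FIM(A)$, because we must also pull solutions back. We use the familiar noncancelling middle letters of a Nielsen reduced set (see \cite[Ch.~I]{LS}) to build a retraction.

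\begin{lemma}\label{lem:embed}
Let $|A|\ge3$, let $B$ have no fixed points, and let $a\in B$. One can compute in polynomial time a morphism $h:B^*\to A^*$ of monoids with involution that has the following properties.
\begin{enumerate}
\item For every one-variable equation $U=V$ over $B$ and every $w\in F(B)$, the equation has a solution with group component $w$ if and only if $h(U)=h(V)$ has a solution in $\FIM(A)$ with group component $h(w)$. Here $h$ leaves $X$ and $\ov X$ unchanged.
\item The centralizer of $h(a)$ in $F(A)$ is $\langle h(a)\rangle$.
\item If $A$ has a fixed point, then $\gamma h(a)\gamma=h(a)^{-1}$ for some letter $\gamma=\ov\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A$ has no fixed point, let $h(a)$ be any letter. Otherwise choose $\gamma=\ov\gamma$ and $\beta\ne\gamma$. Put $h(a)=\beta\gamma$ if $\beta=\ov\beta$, and $h(a)=\beta\gamma\ov\beta\gamma$ if not. In every case $h(a)$ is primitive and cyclically reduced, and properties 2 and 3 hold.

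The words $h(a)$ and $h(\ov a)$ have different first letters. Let $\alpha$ be a third letter. For $y\in B\setminus\{a,\ov a\}$ choose pairwise distinct reduced words $s_y$ that begin with $\alpha$ and have a common length. Length $1+\lceil\log_2|B|\rceil$ suffices. For each such pair $\{y,\ov y\}$ put $h(y)=s_yb\,\ov{s_{\ov y}}$ and $h(\ov y)=\ov{h(y)}$, where the letter $b$ is chosen so that these words are reduced. At most two letters are forbidden, so this is possible.

Mark an edge $e_y$ on each geodesic $[1,h(y)]$: the first edge for $y=a$, the last for $y=\ov a$, and the middle one otherwise. Then $e_y=h(y)e_{\ov y}$, and
\begin{equation}\label{eq:isol}
e_y\text{ does not lie on }[1,h(y')]\text{ for }y'\ne y.
\end{equation}
Map each edge $\{w,wy\}$ of the tree of $F(B)$ to the edge $\mu(\{w,wy\})=h(w)e_y$. This map is well defined and equivariant.

Let $w=y_1\cdots y_k$ be reduced. By \eqref{eq:isol}, applied to the pairs $\ov{y_i}\ne y_{i+1}$, the path $h(y_1)\cdots h(y_k)$ with its $k$ marked edges satisfies the hypothesis of Lemma~\ref{lem:marks}. So $\mu$ maps the edges of $[1,w]$, in order, to distinct edges of $[1,h(w)]$. In particular, $h$ is injective on $F(B)$.

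Regard a subtree containing $1$ as its set of edges. For $(P,h(w))\in\FIM(A)$ define
\[
\rho(P,h(w))=(\mu^{-1}(P),w).
\]
By the previous paragraph, $\mu^{-1}(P)$ is a finite subtree containing $1$ and $w$. When two subtrees share a vertex, the edge set of their union is the union of their edge sets. Together with equivariance, this shows that $\rho$ is a homomorphism to $\FIM(B)$ from the inverse submonoid of all elements with group component in $h(F(B))$.

By \eqref{eq:isol}, the only edge of the tree $\mu^{-1}([1,h(y)])$ at the vertex $1$ is $\{1,y\}$. The same argument for $\ov y$ shows that this is also its only edge at $y$. Hence $\rho(h(y))=y$. So $h$ maps solutions of $U=V$ to solutions of $h(U)=h(V)$, and $\rho$ maps those with group component $h(w)$ back. This proves property~1.
\end{proof}

\section{Solving equations in idempotent variables}

\begin{theorem}\label{thm:main}
If $|A|\ge3$, then the following problem is \DEXP-complete.

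\smallskip
{\bf Input.} One equation whose only variable is one idempotent variable.

{\bf Question.} Is the equation solvable in $\FIM(A)$?

\smallskip\noindent
If $|A|\le2$, then solvability of systems with any number of equations and idempotent variables is decidable in polynomial time.
\end{theorem}

\subsection{At least three letters}

The upper bound is Theorem~\ref{thm:upper}. For the lower bound, let $\cS$ be a system in which $t$ does not occur. By Lemmas~\ref{lem:onevar} and~\ref{lem:merge}, it is solvable if and only if $U_\cS V_\cS=V_\cS$ has a solution $(P,1)\in\FIM(B)$. By Lemma~\ref{lem:embed} with $w=1$, this holds if and only if
\begin{equation}\label{eq:final}
h(U_\cS V_\cS)=h(V_\cS)
\end{equation}
has an idempotent solution in $\FIM(A)$. Replace $X$ and $\ov X$ by one idempotent variable. The construction takes polynomial time, so Proposition~\ref{prop:lang} gives the hardness. \qed

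\begin{corollary}\label{cor:lift}
For $|A|\ge3$ the lifting problem is \DEXP-complete for one equation in one variable. It remains so when $X=1$ is the only solution of the underlying group equation.
\end{corollary}

\begin{proof}
Use the equation $h(U_\cS V_\cS\,p_1X\ov{p_1})=h(V_\cS)$. Its group equation forces $g=1$. Then $h(p_1X\ov{p_1})$ is an idempotent whose tree is contained in $T(h(U_\cS))$. So the solutions are the idempotent solutions of \eqref{eq:final}.
\end{proof}

\subsection{At most two letters}

If $|A|<2$, add self-involuting letters. Sending them to $1$ is a retraction, so solvability is unchanged. We may thus assume $|A|=2$. The tree is then a line, which we identify with $\Z$, and an idempotent is an interval $[-x,x']$ with $x,x'\in\N$.

Let $n$ be the size of the system. We first check the group equations. By \eqref{eq:tree}, equality of the trees then amounts to polynomially many conditions
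\[
x_i+c\le\max_j\,(x_{i_j}+c_j),\qquad |c|,|c_j|\le n,
\]
on unknowns $x_1,\dots,x_m\in\N$, where $x_0=0$ accounts for constants. Such conditions form a max-atom problem \cite{BNR}. We include the standard argument for small coefficients.

If two consecutive values in the set $\{x_0,\dots,x_m\}$ differ by more than $2n$, lower all unknowns above the gap by one. This preserves every valid comparison $x_i+c\le x_j+c'$ with $|c|,|c'|\le n$. So a solvable system has a solution bounded by $2nm$.

Start with $x_1=\dots=x_m=2nm$. While some condition fails, lower the unknown on its left side by one, and reject if that unknown is already $0$. The current vector always dominates every solution bounded by $2nm$. Hence the procedure is correct, and it stops after at most $2nm^2$ decrements. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{One-variable equations}

\subsection{Undecidability}\label{sec:undec}

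\begin{theorem}\label{thm:undec}
If $|A|\ge3$, then the following problem is undecidable.

\smallskip
{\bf Input.} One equation $U=V$ with $U,V\in(A\cup\{X,\ov X\})^*$ whose underlying group equation is a tautology.

{\bf Question.} Is the equation solvable in $\FIM(A)$?
\end{theorem}

\begin{proof}
Given a parametric system $\cS$, put $z=p_0V_0\ov{p_0}=p_0\,\ov cXa\ov Xc\,\ov a\,\ov{p_0}$. Consider the equation
\begin{equation}\label{eq:undec}
U_\cS\,z\,V_\cS\,\ov z=V_\cS
\end{equation}
and its image under $h$. Both sides are trivial as group words. By Proposition~\ref{prop:lang}, it suffices to show that the image is solvable in $\FIM(A)$ if and only if some $\cS(n)$ is solvable.

Suppose $X=(P,ca^n)\in\FIM(B)$ with $n\in\Z$. Then $z$ is idempotent, and $T(z)=T(p_0V_0)\subseteq T(V_\cS)$. For such $X$, equation \eqref{eq:undec} is therefore equivalent to $U_\cS\sqsubseteq V_\cS$. By Lemmas~\ref{lem:onevar}, \ref{lem:merge} and~\ref{lem:embed}, the image of \eqref{eq:undec} has a solution with group component $h(ca^n)$ if and only if $n\ge0$ and $\cS(n)$ is solvable.

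It remains to see that every solution $(P,g)\in\FIM(A)$ has such a group component. Let $S=T(h(V_\cS))$, and let $\zeta\in F(A)$ be the value of $h(z)$ at $g$. The tree of the left side contains $\zeta S$, so $\zeta S\subseteq S$. Since $S$ is finite and contains $1$, the element $\zeta$ has finite order. It is a conjugate of the commutator of $h(c)^{-1}g$ and $h(a)$, so $\zeta=1$. By property 2 in Lemma~\ref{lem:embed}, we get $g=h(c)h(a)^n$ for some $n\in\Z$.
\end{proof}

The bound $|A|\ge3$ is sharp. For $|A|\le1$ the monoid is finite. For $|A|=2$ an element is an interval of $\Z$ with a distinguished point, and the operations are definable in Presburger arithmetic. In both cases arbitrary systems are decidable.

\subsection{Unbalanced equations}\label{sec:unb}

For a nonempty word $y$, let $\delta_y(W)$ be the number of occurrences of $y$ as a factor of $W$, minus the number of occurrences of $\ov y$. In particular, $\delta_X$ is the exponent sum of $X$.

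\begin{definition}\label{def:unb}
An equation $U=V$ in $X$ and idempotent variables is \emph{unbalanced} if $\delta_X(U)\ne\delta_X(V)$, or if the following holds for some $\varepsilon\in\{1,-1\}$, possibly after exchanging $U$ and $V$. For every $Y\in\Omega\cup\{1\}$ and every prefix $V'Y$ of $V$, there is a prefix $U'Y$ of $U$ with $\varepsilon\delta_X(U')>\varepsilon\delta_X(V')$.
\end{definition}

These are conditions (SU1)--(SU3) of \cite[Def.~6.6]{DMSS}. For a one-variable equation they say that, after erasing all constants, the two sides differ in the free inverse monoid on $X$. This is Assumption~1 of \cite[Def.~6.5]{DMSS}. Both definitions in \cite{DMSS} also require that the group equation is not a tautology. We do not.

\begin{theorem}\label{thm:unb}
Suppose that $A$ has no fixed points. In every solution of an unbalanced equation with $|UV|\le n$, the group component of $X$ has length $\Oh(n^7)$. Consequently, the following problem is in \DEXP.

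\smallskip
{\bf Input.} A system of equations in $X$ and idempotent variables, at least one of which is unbalanced.

{\bf Question.} Is the system solvable in $\FIM(A)$?

\smallskip\noindent
The same holds if the value of $X$ is required to be a reduced word. For $|A|\ge4$ the problem is \DEXP-complete, already for a single one-variable equation.
\end{theorem}

Until the end of its proof, $A$ has no fixed points. We first replace the equation by a relation in the free group. The length of this relation is not bounded, so all later estimates must be independent of it.

\begin{lemma}\label{lem:cycle}
Let $g$ be the group component of $X$ in a solution of an unbalanced equation with $|UV|\le n$. Then there is a word $W=w_1\cdots w_k$ over $A\cup\{X,\ov X\}$, with $k\ge1$, such that $W(g)=1$ and every $w_i$ satisfies $|w_i|\le n$ and $\delta_X(w_i)\ge1$.
\end{lemma}

\begin{proof}
Idempotent variables are to be erased from the words $w_i$ constructed below. If $\delta_X(U)\ne\delta_X(V)$, take $W=U\ov V$ or its inverse. Otherwise let $\varepsilon$ be as in Definition~\ref{def:unb}, let $X=(P,g)$, and put $S=T(U)=T(V)$. We claim that for each $s\in S$ there are prefixes $U'\le U$ and $V'\le V$ with
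\[
\varepsilon\delta_X(U'\ov{V'})>0\qquad\text{and}\qquad (U'\ov{V'})(g)\,s\in S.
\]
Apply \eqref{eq:tree} to $V$. If $s=V'(g)$, or if $s\in V'(g)T(Z)$ with $V'Z\le V$, the definition provides $U'$.

Otherwise $s\in V'(g)P$ for an anchor $V'$. The values of $\delta_X$ on the prefixes of a word fill an interval $[i,j]$ containing $0$, and its values on the anchors fill $[i,j-1]$. By the case $Y=1$ of the definition, the interval of $U$ extends beyond that of $V$ in direction $\varepsilon$. So $U$ has an anchor $U'$ with $\varepsilon\delta_X(U')>\varepsilon\delta_X(V')$. Since $U'(g)P\subseteq S$, the claim follows.

Iterating the claim in the finite set $S$ produces a cycle. The product of the words $U'\ov{V'}$ along this cycle has value $1$ at $g$. If $\varepsilon=-1$, take its inverse.
\end{proof}

The \emph{coefficients} of a reduced word over $A\cup\{X,\ov X\}$ are its maximal factors over $A$. On $F(A)$ we evaluate $\delta_y$ on reduced words, which gives the counting functions of Brooks \cite{Bro}. By \cite[Lemmas~6.1 and~6.2]{DMSS}, for every nonempty reduced word $y$,
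\begin{equation}\label{eq:quasi}
\Big|\delta_y(u_1\cdots u_m)-\sum_{i=1}^m\delta_y(u_i)\Big|\le3|y|(m-1)\qquad(u_1,\dots,u_m\in F(A)),
\end{equation}
and $\delta_q(q^k)=k$ for all $k\in\Z$ if $q$ is primitive and cyclically reduced.

\begin{lemma}\label{lem:drift}
Let $W$ and $g$ be as in Lemma~\ref{lem:cycle}.
\begin{enumerate}
\item The reduced form of $W$ is nonempty, and its coefficients have length at most $3n^2$.
\item $|\delta_y(g)|\le4n|y|$ for every nonempty reduced word $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The reduced form is nonempty because $\delta_X(W)\ge k$. In the tree of $F(A\cup\{X,\ov X\})$, the path spelled by $W$ covers the geodesic spelled by its reduced form. Along a coefficient, $\delta_X$ has a constant value $d$. The subpath $w_i$ can reach this value only if $\delta_X(w_1\cdots w_{i-1})$ is within $n$ of $d$. These numbers increase strictly with $i$, so this happens for at most $2n+1$ indices. Hence the coefficient has at most $(2n+1)n\le3n^2$ edges.

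2. Apply \eqref{eq:quasi} to the at most $kn$ letters of $W$, with $g$ substituted for $X$. Each constant contributes at most $1$ in absolute value, and $\delta_y(W(g))=0$. Therefore
\[
k\,|\delta_y(g)|\le|\delta_X(W)\,\delta_y(g)|\le kn+3|y|kn.\qedhere
\]
\end{proof}

The next two lemmas follow the plan of Bormotov, Gilman and Myasnikov \cite{BGM}, which goes back to Appel and Lorents: first obtain a word with two exponents, then bound the exponents. Lemma~\ref{lem:two} is essentially their description of pseudo-solutions, and we prove it in the form we need. Their bounds on the exponents depend on the degree of the equation, whereas ours do not.

Call an element of $F(A)$ \emph{$K$-periodic} if it equals $uq^kv$ with $k\in\Z$ and $|u|,|q|,|v|\le K$. Its prefixes lie on the path spelled by $uq^kv$, so they are $K$-periodic too. Moreover,
\begin{equation}\label{eq:axis}
\text{if }d\ne1,\ |d|\le K\text{ and }\dist(w,dw)\le K,\text{ then $w$ is $2K$-periodic.}
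\end{equation}
Indeed, write $d=uq\ov u$ in reduced form with $q$ cyclically reduced. Then $w$ is within $K/2$ of the axis of $d$, whose vertices are the elements $uq^kq'$ with $q'\le q$.

\begin{lemma}\label{lem:two}
Let $W$ be a nonempty reduced word whose coefficients have length at most $N$, where $N\ge1$. If $W(g)=1$, then $g=g_1g_2^{-1}$ where $g_1$ and $g_2$ are $\Oh(N)$-periodic.
\end{lemma}

\begin{proof}
We may assume $|g|>3N$. Substituting $g$ in $W$ gives a closed path. It consists of \emph{segments}, which are translates of $[1,g]$, and \emph{connectors} of length at most $N$. By Lemma~\ref{lem:marks}, some segment has all its edges covered by the adjacent connectors and the neighbouring segments.

Translate this segment to $[1,g]$. The connector and the neighbour at $1$ cover an initial part of it, and those at $g$ cover a final part. Let $g_1$ be a common vertex of the two parts, and put $g_2=g^{-1}g_1$. With $f_1=g$ and $f_2=g^{-1}$, we have $|g_1|+|g_2|=|g|$ and, for $i=1,2$,
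\[
g_i\le f_i,\qquad g_i\in[1,d_i]\cup d_i[1,f_i^{\varepsilon_i}],
\]
where $|d_i|\le N$ and $\varepsilon_i=\pm1$. As $W$ is reduced, $(d_i,\varepsilon_i)\ne(1,1)$. If a neighbouring segment is absent, we take $\varepsilon_i=-1$.

Say that $g_i$ is \emph{of the first kind} if $g_i\in[1,d_i]$ or $\varepsilon_i=1$. Then $g_i$ is $2N$-periodic. This is clear if $g_i\in[1,d_i]$. If not, then $g_i$ and $d_i^{-1}g_i$ are prefixes of $f_i$ whose lengths differ by at most $N$, and \eqref{eq:axis} applies.

Otherwise $g_i$ is \emph{of the second kind}, and $d_i^{-1}g_i$ is a prefix of $f_{3-i}$. Write $y=f_id_i^{-1}$ in reduced form as $w_is_i\ov{w_i}$, with $s_i$ cyclically reduced. We claim that
\begin{equation}\label{eq:half}
g_i\le w_i\qquad\text{and}\qquad|g_i|<|g_{3-i}|+N.
\end{equation}
Since $g_i\in[d_i,y^{-1}]\setminus[1,d_i]$, it is a prefix of $y^{-1}$. The longest common prefix of $y$ and $y^{-1}$ is $w_i$, and $|w_i|<(|g|+N)/2<|g|-N$. The words $f_i$ and $y$ share their first $|g|-N$ letters. So $w_i$ is also the longest common prefix of $f_i$ and $y^{-1}$. This gives $g_i\le w_i$ and $2|g_i|<|g|+N$, proving \eqref{eq:half}.

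If both elements are of the first kind, we are done. If exactly one of them, say $g_1$, is of the second kind, then by \eqref{eq:half} the element $d_1^{-1}g_1$ is within $2N$ of a prefix of $g_2$. So $g_1$ is $\Oh(N)$-periodic as well.

Finally, let both be of the second kind. Their lengths differ by less than $N$, so $\dist(g_1,d_1g_2)\le2N$ and $\dist(g_2,d_2g_1)\le2N$. Hence $\dist(g_1,d_1d_2g_1)\le4N$. If $d_1d_2\ne1$, then \eqref{eq:axis} shows that $g_1$, and with it $g_2$, is $\Oh(N)$-periodic.

Suppose $d_1d_2=1$. We have $|w_1|\ge|g_1|>N$, so the reduced form $w$ of $d_1^{-1}w_1$ ends with the same letter as $w_1$. Then $g=w_1s_1\ov w$ and $f_2d_2^{-1}=w\ov{s_1}\,\ov w$, and both products are reduced. Thus $w_2=w$, and \eqref{eq:half} gives $|g|\le|w_1|+|w|<|g|$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:conj}
Let $q$ be primitive and cyclically reduced, let $s\in F(A)\setminus\langle q\rangle$, and let $W$ be a nonempty reduced word. Suppose that $q$, $s$ and all coefficients of $W$ have length at most $K$. If $W(q^ksq^{-k})=1$, then $|k|\le8K$.
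\end{lemma}

\begin{proof}
We begin with a claim. Let $b\notin\langle q\rangle$ with $|b|\le K$, and let $M$ be a reduced word in the symbols $b^{\pm1},q^{\pm1}$ that begins with $b^{\pm1}$. Then the path spelled by $M$ from $1$ in the tree of $F(A)$ visits neither $q^{4K}$ nor $q^{-4K}$.

If it did, it would visit $4K+1$ distinct powers of $q$. Every vertex of the path has the form $M'x$, where $M'$ is a prefix of $M$ and $x$ is a proper prefix of one of the four words $b^{\pm1},q^{\pm1}$. There are at most $4K$ words $x$. So $q^i=M'x$ and $q^j=M''x$ for some $i\ne j$, whence $M''=q^{j-i}M'$. But $b$ and $q$ are a free basis of $\langle b,q\rangle$. In this basis the right side is reduced and begins with $q^{\pm1}$, whereas $M''$ does not. This proves the claim.

We may assume $k\ge0$, and we suppose $k>8K$. The word $W$ contains a variable. Cut it at its two outer coefficients and at all inner coefficients outside $\langle q\rangle$:
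\[
W=c_0M_1c_1\cdots M_mc_m.
\]
Each $M_i$ is a reduced word in $X^{\pm1},q^{\pm1}$ that begins and ends with $X^{\pm1}$. The value $W(q^ksq^{-k})$ is spelled by the path
\[
c_0\;q^k\,M_1(s)\,q^{-k}\;c_1\;q^k\,M_2(s)\,q^{-k}\cdots q^k\,M_m(s)\,q^{-k}\;c_m.
\]
In each displayed factor $q^{\pm k}$, mark an edge that has at least $4K$ copies of $q^{\pm1}$ on either side.

Take a marked edge and either end of its factor, and translate this end to $1$. A path from $1$ can traverse the edge only if it visits $q^{4K}$ or $q^{-4K}$. Now follow our path from this end, away from the factor, until the next factor $q^{\pm k}$ has been traversed or the path ends. We read $M_i(s)^{\pm1}q^{-k}$, or $c_i^{\pm1}q^k$ with $0<i<m$, or just $c_0^{-1}$ or $c_m$. In the first two cases the claim shows that we do not traverse the marked edge. In the last two the word is too short to reach it. By Lemma~\ref{lem:marks} the path is not closed, a contradiction.
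\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unb}]
Let $g$ be the group component of $X$ in a solution. By Lemmas~\ref{lem:cycle} and~\ref{lem:drift}, there is a nonempty reduced word $W$ with $W(g)=1$ whose coefficients have length at most $3n^2$. Lemma~\ref{lem:two} gives
\[
g=uq^ks\,p^lv,\qquad |u|,|q|,|s|,|p|,|v|=\Oh(n^2).
\]
After conjugating and taking roots, we may assume that $p$ and $q$ are primitive and cyclically reduced.

\smallskip\noindent
{\bf Case 1:} $p$ is not a cyclic permutation of $q$ or $\ov q$. Put $y=q^{|p|+1}$, so that $|p|+|q|\le|y|=\Oh(n^4)$. By the theorem of Fine and Wilf \cite{FW}, neither $y$ nor $\ov y$ is a factor of $p^l$. Hence $\delta_y(p^l)=0$. In a free group $\ov q$ is not conjugate to $q$, so $\ov y$ is not a factor of a positive power of $q$. Hence $|\delta_y(q^k)|\ge|k|-|p|$. Now \eqref{eq:quasi} and Lemma~\ref{lem:drift} give $|k|=\Oh(n^5)$. By symmetry $|l|=\Oh(n^5)$, and so $|g|=\Oh(n^7)$.

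\smallskip\noindent
{\bf Case 2:} $p$ is a cyclic permutation of $q$ or $\ov q$. After changing $s$, $v$ and the sign of $l$, we may assume $p=q$. Then \eqref{eq:quasi} and Lemma~\ref{lem:drift}, with $y=q$, give $|k+l|=\Oh(n^3)$. Therefore
\[
g=u\,q^ksq^{-k}\,v',\qquad\text{where } v'=q^{k+l}v\text{ has length }\Oh(n^5).
\]
If $s\in\langle q\rangle$, then $g=usv'$ and we are done. Otherwise substitute $uXv'$ for $X$ in $W$ and reduce. No occurrence of the variable cancels, so we obtain a nonempty reduced word with coefficients of length $\Oh(n^5)$. It has value $1$ at $q^ksq^{-k}$. Lemma~\ref{lem:conj} gives $|k|=\Oh(n^5)$, and again $|g|=\Oh(n^7)$.

\smallskip
To decide solvability, run through the singly exponentially many words $g$ within this bound. For each one, replace $X$ by $Zg$ with a fresh idempotent variable $Z$, or by $g$ if $X$ is required to be reduced, and apply Theorem~\ref{thm:upper}. For hardness, note that the two sides of the equation in Corollary~\ref{cor:lift} have exponent sums $1$ and $0$, so it is unbalanced.
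\end{proof}

\subsection{Involutions with fixed points}

\begin{theorem}\label{thm:fixed}
Suppose that $|A|\ge3$ and that $A$ has a fixed point. Then solvability is undecidable for systems of two one-variable equations, one of which is unbalanced and is not a tautology in the group.
\end{theorem}

\begin{proof}
Let $\gamma$ be as in Lemma~\ref{lem:embed}, and put $R=h(\ov c)X\gamma$. To the image of \eqref{eq:undec} under $h$ add the equation
\[
RR=RR\,\ov R\,\ov R.
\]
Its sides have exponent sums $2$ and $0$, so it is unbalanced and not a tautology. Every solution of the first equation has group component $g=h(c)h(a)^n$ for some $n$. Then $R(g)=h(a)^n\gamma$ has square $1$. So $RR$ is idempotent and the second equation holds as well. The result follows from the proof of Theorem~\ref{thm:undec}.
\end{proof}

\subsection*{Conclusion and directions for future research}

For equations in idempotent variables, the complexity depends only on whether the Cayley tree of $F(A)$ branches. If it does, one equation in one variable is already \DEXP-complete. If it does not, arbitrary systems are solvable in polynomial time. The same condition separates undecidability from decidability for general one-variable equations. Over an alphabet without fixed points, a single unbalanced equation in a one-variable system restores decidability.

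Some questions remain open.
\begin{itemize}
\item We have not tried to optimize the exponent in Theorem~\ref{thm:unb}. Is the length of the group component bounded linearly?
\item Does Theorem~\ref{thm:fixed} hold for a single unbalanced equation?
\item We have not addressed the questions of \cite{DMSS} about recompression and about the complexity of the class in \cite[Thm.~23]{DMS}.
\end{itemize}

\end{document}
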